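\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\an}{{\mathcal O}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\KK}{{\mathfrak K}}
\newcommand{\All}{{\mathfrak A}}
\newcommand{\Mod}{{\mathfrak M}}
\newcommand{\CMod}{{\mathfrak C}}
\newcommand{\gta}{{\mathfrak a}}
\newcommand{\gtb}{{\mathfrak b}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wt}{\widetilde}
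\newcommand{\wh}{\widehat}

\begin{document}
\title{Irreducible components of arbitrary semianalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every semianalytic subset $S$ of a real analytic manifold $M$ has a unique family of \emph{irreducible components}, which are semianalytic and locally finite in $M$. This was known for amenable $C$-semianalytic sets. Irreducibility is defined through the analytic functions near $S$ that are locally algebraic over those of $M$, and for amenable sets we recover Fernando's components. If all analytic functions near $S$ are allowed, the statement holds when $S$ is closed or $\dim(M)\leq2$, and it fails in $\R^3$. The main tool is a theorem on global equations that keeps control at the points of $\cl(S)\setminus S$.
\end{abstract}
\maketitle

\section{Introduction}

A decomposition into irreducible pieces is available for complex analytic sets, for $C$-analytic sets (Whitney--Bruhat \cite{wb}) and for semialgebraic sets (Fernando--Gamboa \cite{fg}; see Kurdyka \cite{k} and the recent \cite{aacv} for an arc-analytic version). For semianalytic sets it has been developed under global hypotheses. Our purpose is to remove them.

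Let $M$ be a second countable real analytic manifold of dimension $n$. A set $S\subset M$ is \emph{semianalytic} if near each point of $M$ it is a finite union of sets $\{f=0,g_1>0,\ldots,g_r>0\}$ given by local analytic functions. It is \emph{$C$-semianalytic} \cite{abf1} if these functions can be taken in $\an(M)$. A \emph{$C$-analytic} set is the zero set of an element of $\an(M)$. Finally, $S$ is \emph{amenable} if it is a finite union of sets $X\cap U$, with $X$ $C$-analytic and $U$ open and $C$-semianalytic.

For $E\subset M$, let $\an(E)$ be the ring of restrictions to $E$ of analytic functions on open neighborhoods of $E$. Fernando \cite{f} calls an amenable set $S$ irreducible if $\an(S)$ is a domain. His main theorem \cite[Thms.~1.4 and 5.9]{f} states that an amenable set has a unique locally finite family of amenable irreducible components, which correspond to the saturated minimal primes of $\an(S)$. The monograph \cite{abf2} keeps the same hypothesis, and in \cite{abf1,abf2} the class of $C$-semianalytic sets is already considered too large for such a theory.

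The difficulty is that $\an(S)$ imposes no condition at the points of $\cl(S)\setminus S$, whereas the Nash functions used in \cite{fg} do. We say that an analytic function $f$ on a neighborhood of $E$ is \emph{algebraic over $M$} if for each point of $M$, in $E$ or not, there are a connected open neighborhood $V$ and a non-zero polynomial $P\in\an(V)[t]$ such that $P(x,f(x))=0$ for $x$ near $E\cap V$. The restrictions to $E$ of these functions form a ring $\Nn(E)\subset\an(E)$. If $E$ is closed, then $\Nn(E)=\an(E)$. Similar functions were used for local questions by Merrien \cite{me}.

\subsection{Main results}

\subsubsection{Irreducible components}
Let $\Rr$ be $\an$ or $\Nn$. A set $E$ is \emph{$\Rr$-irreducible} if $\Rr(E)$ is an integral domain. We adapt \cite[Def.~1.3]{f} as follows.

\begin{defn}\label{def}
A \emph{family of $\Rr$-irreducible components} of a semianalytic set $S$ is a countable family $\{S_i\}$ of semianalytic subsets of $M$, locally finite in $M$, such that:
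\begin{itemize}
\item[(1)] every $S_i$ is $\Rr$-irreducible,
\item[(2)] every $S_i$ is maximal among the $\Rr$-irreducible semianalytic subsets of $S$,
\item[(3)] the $S_i$ are pairwise different,
\item[(4)] $S=\bigcup_iS_i$.
\end{itemize}
The same definition applies within the amenable, $C$-semianalytic and subanalytic classes.
\end{defn}

\begin{thm}\label{main}
Every semianalytic set $S\subset M$ has a unique family $\{S_i\}$ of $\Nn$-irreducible components. It has the following properties.
\begin{itemize}
\item[(i)] Every union of components is the zero set of an element of $\Nn(S)$.
\item[(ii)] The map $S_i\mapsto\{f\in\Nn(S):f|_{S_i}=0\}$ is a bijection onto the set of minimal prime ideals of $\Nn(S)$ that have a zero in $S$.
\item[(iii)] If $S$ is closed, or $S$ has a dense amenable subset, or $n\leq2$, then $\{S_i\}$ is also the unique family of $\an$-irreducible components of $S$. If $S$ is amenable, so is each $S_i$.
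\end{itemize}
\end{thm}

By (iii), for amenable sets we obtain exactly the components of \cite{f}. Having a zero in (ii) corresponds to saturation in \cite[Thm.~5.2]{f}, and it is needed already for $\mathbb Z\subset\R$.

Two features of the theorem cannot be improved. The ring $\Nn$ cannot be replaced by $\an$, even for $C$-semianalytic subsets of $\R^3$ (Example~\ref{ex1}). Also, the components of a closed $C$-semianalytic set need not be $C$-semianalytic (Example~\ref{ex2}).

\subsubsection{Global equations}
Let $\wt M$ be a complexification of $M$. A \emph{germ along $E$} is the germ $Y$ at $E$ of a complex analytic subset of an open neighborhood of $E$ in $\wt M$. Its \emph{trace} is $Y\cap E$. Its \emph{branches} are the irreducible components of the germs $Y_x$ for $x\in E$.

\begin{defn}\label{defmod}
The germ $Y$ is \emph{moderate} if for each $a\in M$ there are an open neighborhood $V\subset M$ of $a$, an open set $\Omega\subset\wt M$ containing $V$, and complex analytic subsets $W_0,\ldots,W_n$ of $\Omega$ such that $\dim(W_k)\leq k$ and $W_k$ contains all $k$-dimensional branches of $Y$ at points of $E\cap V$. It is \emph{$C$-moderate} if one can always take $\Omega\supset M$.
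\end{defn}

The next result is the core of the article. For closed $S$ it reduces to Cartan's theorem on global equations. It is a semianalytic counterpart of the existence of global equations for finite sheaves of Nash ideals, due to Coste, Ruiz and Shiota \cite{crs,cs}.

\begin{thm}\label{eq}
Let $Y$ be a moderate germ along a semianalytic set $S\subset M$. There exists a continuous function $f:M\to\R$, analytic near $S$ and integral over $\an_{M,a}$ at each $a\in M$, such that $Y\cap S=\{f=0\}\cap S$. In particular $f|_S\in\Nn(S)$.
\end{thm}

\subsubsection{Irreducibility and connectedness}
Denote by $\All\supset\Mod\supset\CMod$ the classes of all germs, moderate germs and $C$-moderate germs, and let $\KK$ be one of them. A non-empty set $E$ is \emph{$\KK$-irreducible} if, whenever it is covered by two germs of class $\KK$ along $E$, it is contained in one of them. We will see that $\All$-irreducible means $\an$-irreducible, and that for semianalytic sets $\Mod$-irreducible means $\Nn$-irreducible.

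If $\pi$ is the normalization of a representative of a germ $Y$ along $E$, we call $\wh Y:=\pi^{-1}(E)$ the \emph{branch space} of $Y$. Its points correspond to the branches of $Y$. Using its connected components is an idea that we take from \cite{fg} and \cite[Thm.~1.2]{f}.

\begin{thm}\label{geom}
Let $S\subset M$ be subanalytic. There is a smallest germ $Y$ of class $\KK$ along $S$ that contains $S$. Let $\{S_i\}$ be the images in $S$ of the connected components of $\wh Y$.
\begin{itemize}
\item[(i)] The family $\{S_i\}$ is countable, covers $S$ and is locally finite in $S$. Every union of its members is the trace of a germ of class $\KK$.
\item[(ii)] Each $S_i$ is $\KK$-irreducible and is not contained in $\bigcup_{j\neq i}S_j$. Every $\KK$-irreducible subset of $S$ lies in some $S_i$.
\item[(iii)] If $\KK=\Mod$ or $\CMod$, the family is locally finite in $M$. Its members are subanalytic, and they are semianalytic if $S$ is. If $\KK=\CMod$ and $S$ is $C$-semianalytic, they are $C$-semianalytic.
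\end{itemize}
\end{thm}

Thus all subanalytic sets and all $C$-semianalytic sets also decompose within their own class. For these two decompositions we claim no general description by a ring.

\subsubsection{The ring of all analytic functions}
If one keeps the ring $\an(S)$, amenability can still be dropped after shrinking $M$.

\begin{thm}\label{weak}
Let $S\subset M$ be subanalytic. The maximal $\an$-irreducible subsets of $S$ cover $S$ and correspond bijectively to the minimal primes of $\an(S)$ that have a zero. For a suitable open neighborhood $U$ of $S$, they are the intersections with $S$ of the irreducible components of the smallest $C$-analytic subset of $U$ containing $S$. If $S$ is closed, they are subanalytic and locally finite in $M$.
\end{thm}

For semianalytic $S$, Theorem~\ref{weak} is close to what the arguments of \cite[\S5.1]{f}, based on Frisch \cite{fr}, already give. The passage from a neighborhood of $S$ to all of $M$ is where amenability is essential in \cite{f}.

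\subsection{Structure of the article}
Section~\ref{s2} collects standard facts. Section~\ref{s3} studies moderate germs. Theorem~\ref{eq} is proved in Section~\ref{s4}, with the help of three lemmas on Nash functions placed in Appendix~\ref{app}. Section~\ref{s5} contains the remaining proofs and the counterexamples.

\section{Preliminaries on real and complex analytic spaces}\label{s2}

\subsection{Real analytic spaces}\label{spaces}
Our real analytic spaces are Hausdorff and second countable. They are locally defined by finitely generated ideals and need not be reduced. Such a space $X$ has a complexification $\wt X$ with an anti-involution $\tau$, and a fundamental system of invariant Stein neighborhoods in $\wt X$ \cite[III.3]{gmt}.

Consequently, \emph{if $Y$ is complex analytic in a neighborhood of $X$ in $\wt X$, then $Y\cap X$ is the zero set of one element of $\an(X)$}. Indeed, on an invariant Stein neighborhood $Y$ is defined by countably many holomorphic functions $F_k$. One takes $\sum_k\veps_kF_k\,\overline{F_k\circ\tau}$ with small enough $\veps_k>0$.

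\subsection{Semianalytic and subanalytic sets}\label{semi}
We use the following facts from \cite[\S\S2,3]{bm}. Subanalytic sets are locally connected, and their connected components form a locally finite family of subanalytic sets. The components of a semianalytic set are semianalytic. A relatively open semianalytic subset of a semianalytic set is locally a finite union of subsets defined in it by finitely many strict inequalities. The components of a $C$-semianalytic set are $C$-semianalytic by \cite{abf1}.

\subsection{Germs and finite maps}
Germs along a subset $E$ of any complex analytic space are defined as in the Introduction. Such a germ is the same as a family $(Y_x)_{x\in E}$ that is locally induced by a complex analytic set \cite[II.3.3.1]{g}. Its trace is closed in $E$.

A holomorphic map is \emph{finite} if it is proper and has finite fibers. We refer to \cite{gr} for finite maps and normalization.

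\begin{lem}\label{clopen}
Let $\Omega\subset\wt M$ be open, let $\pi:W\to\Omega$ be finite with $W$ normal, and let $E\subset\Omega\cap M$.
\begin{itemize}
\item[(i)] If $Y$ is a germ along $E$, then $\{w\in\pi^{-1}(E):\pi(W_w)\subset Y_{\pi(w)}\}$ is open and closed in $\pi^{-1}(E)$.
\item[(ii)] If $T$ is open and closed in $\pi^{-1}(E)$, the germs $[T]_x:=\bigcup_{w\in T\cap\pi^{-1}(x)}\pi(W_w)$ define a germ $[T]$ along $E$ with trace $\pi(T)$.
\item[(iii)] There are complex analytic sets $\Omega=A_0\supset\cdots\supset A_{n+1}=\varnothing$ such that, for $T$ as in \emph{(ii)}, each $\pi(T)\cap(A_k\setminus A_{k+1})$ is open and closed in $E\cap(A_k\setminus A_{k+1})$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Apply the identity principle to local equations of $Y$, pulled back to a connected neighborhood of $w$ in $W$.

(ii) Over a small neighborhood of $x\in E$, the space $W$ is a disjoint union of neighborhoods of the points of $\pi^{-1}(x)$, none of which meets both $T$ and $\pi^{-1}(E)\setminus T$. The image of those that meet $T$ is complex analytic and induces $[T]$ near $x$.

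(iii) Given $A_k$, choose a nowhere dense analytic subset $A_{k+1}\subset A_k$ outside which $\pi^{-1}(A_k)\to A_k$ is a finite covering, possibly with empty fibers. A finite covering maps open and closed sets to open and closed sets.
\end{proof}

\section{Moderate germs}\label{s3}

\subsection{Basic properties}
If every branch of a germ $Z$ is a branch of a fixed germ of class $\KK$, then $Z$ is of class $\KK$. This is clear from the definition, and it holds even if the two germs are taken along different sets.

\begin{lem}\label{basic}
\emph{(i)} Each class $\KK$ is closed under finite unions and intersections.

\emph{(ii)} If $f$ is analytic near $E$ and algebraic over $M$, the complex zero set of $f$ is a moderate germ along $E$.

\emph{(iii)} Let $Y$ be moderate, with $V,\Omega,W_k$ as in Definition~\ref{defmod}. Let $\pi:W\to\Omega$ be the disjoint union of the normalizations of the $k$-dimensional parts of the $W_k$. Then the part of $\wh Y$ over $E\cap V$ is homeomorphic, over $E\cap V$, to an open and closed subset of $\pi^{-1}(E\cap V)$.
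\end{lem}
\begin{proof}
We begin with (iii). In a small neighborhood $\Omega'$ of $x\in E\cap V$, the $k$-dimensional part of a representative of $Y$ is a union of irreducible components of $W_k\cap\Omega'$. So the normalization of $Y\cap\Omega'$ is a union of connected components of $\pi^{-1}(\Omega')$.

(i) Unions are clear. For two germs $Y^1,Y^2$, take $\pi_l:W^l\to\Omega$ as in (iii) with common $V$ and $\Omega$. A branch of $Y^1\cap Y^2$ over $V$ is an irreducible component of some $\pi_1(W^1_{w_1})\cap\pi_2(W^2_{w_2})$. This intersection is the image of the germ of $W^1\times_\Omega W^2$ at $(w_1,w_2)$. The fiber product is finite over $\Omega$, so the image of its $k$-dimensional part serves as $W_k$.

(ii) Let $p$ be the non-zero coefficient of lowest order of a polynomial $P\in\an(V)[t]$ that annihilates $f$. At $x\in E\cap V$, either $f_x=0$ or $f_x$ divides $p_x$. Extend $p$ to a connected $\Omega$, and take $W_n=\Omega$ and $W_{n-1}=\{p=0\}$.
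\end{proof}

\begin{cor}\label{finite}
Let $Y$ be a germ along a subanalytic set $S$. Then $\wh Y$ is locally connected. If $Y$ is moderate and $K\subset M$ is compact and subanalytic, the part of $\wh Y$ over $S\cap K$ has finitely many connected components.
\end{cor}
\begin{proof}
The set $\wh Y$ is subanalytic in local embeddings of the normalization. For the second assertion, cover $K$ by finitely many compact balls $B$, each contained in some $V$ as in Lemma~\ref{basic}(iii). The sets $\pi^{-1}(S\cap K\cap B)$ are relatively compact and subanalytic, so they have finitely many components.
\end{proof}

\subsection{The smallest germ}
The first half of the next proof is the argument of Frisch \cite{fr}. The second half is in the spirit of Kurdyka's noetherianity theorem \cite{k}.

\begin{prop}\label{small}
Let $S\subset M$ be subanalytic. The family $\mathfrak F$ of germs of class $\KK$ along $S$ that contain $S$ has a smallest member.
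\end{prop}
\begin{proof}
The family contains $\wt M$ and is closed under finite intersections.

Suppose $\KK=\All$ and fix $x\in S$. By noetherianity there is $Y\in\mathfrak F$ whose stalk $Y_x$ is smallest. The union $T$ of the components of $\wh Y$ that meet the fiber over $x$ is open. By properness it contains all fibers over a neighborhood $V$ of $x$ in $S$. By Lemma~\ref{clopen}(i), every member of $\mathfrak F$ contains all branches in $T$, so it contains $Y$ over $V$. Thus the stalkwise intersection of $\mathfrak F$ agrees locally on $S$ with a member of $\mathfrak F$, and it is a germ along $S$.

Suppose $\KK=\Mod$ or $\CMod$ and fix a compact coordinate ball $K\subset M$. For $Y\in\mathfrak F$, let $m_k(Y)$ be the number of connected components of the space of $k$-dimensional branches of $Y$ over $S\cap K$. It is finite by Corollary~\ref{finite}. Choose $Y$ with $(m_n(Y),\ldots,m_0(Y))$ lexicographically minimal.

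Assume that some $Y'\in\mathfrak F$ with $Y'\subset Y$ differs from $Y$ over $S\cap K$. Let $k$ be the largest dimension in which their sets of branches over $S\cap K$ differ. A $k$-dimensional branch of $Y'$ is a branch of $Y$, since otherwise it would lie in a larger branch of $Y$, which is also a branch of $Y'$. By Lemma~\ref{clopen}(i), the $k$-dimensional branches of $Y'$ form a proper open and closed subspace of those of $Y$. Hence $m_k(Y')<m_k(Y)$, while $m_j(Y')=m_j(Y)$ for $j>k$, a contradiction.

So the intersection of $\mathfrak F$ agrees with $Y$ over $S\cap K$. As $K$ is arbitrary, this intersection is a germ of class $\KK$.
\end{proof}

\begin{lem}\label{compare}
Let $S$ be semianalytic and let $Y$ be the smallest germ of class $\All$ containing $S$. If $S$ is closed or $n\leq2$, then $Y$ is moderate. If $S$ has a dense amenable subset, then $Y$ satisfies Definition~\ref{defmod} with $V=M$.
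\end{lem}
\begin{proof}
Along a closed set every germ is moderate.

Let $n\leq2$. On the connected components of $S$ with interior points in $M$, we have $Y=\wt M$ by Lemma~\ref{clopen}(i). The union $S'$ of the other components is semianalytic of dimension at most one. At a non-isolated point $x$, the germ $S'_x$ is a finite union of half-branches. The smallest complex analytic germ containing it is a curve, and this curve induces the corresponding germs at nearby points of $S'$. These curves and the isolated points of $S'$ therefore make up $Y$ along $S'$. The isolated points do not accumulate in $M$, and locally on $M$ the set $S'$ lies in a complex curve. Thus $Y$ is moderate.

Finally let $\bigcup_{j=1}^r(X_j\cap U_j)$ be a dense amenable subset of $S$. Write $X_j=\wt X_j\cap M$, with $\wt X_j$ an invariant complex analytic subset of a neighborhood $\Omega$ of $M$. Let $\pi:W\to\Omega$ be the disjoint union of the normalizations of the $\wt X_j$ and of their iterated singular loci. Each $x\in X_j\cap U_j$ is a regular point of one of these invariant sets $A\subset\wt X_j$. Then $A_x$ is the complexification of $(A\cap M)_x\subset S_x$, so $A_x\subset Y_x$.

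Let $T$ be the set given by Lemma~\ref{clopen}(i) for $Y$. The trace of $[T]\subset Y$ is closed and dense in $S$, so $[T]=Y$. We take for $W_k$ the image of the $k$-dimensional part of $W$.
\end{proof}

\section{Global equations and irreducible semianalytic sets}\label{s4}

Fix a semianalytic set $S$ and a moderate germ $Y$ along $S$. To prove Theorem~\ref{eq}, we modify the analytic structure of $M$ outside $S$ until $Y$ extends along all of $M$. Each modification has compact support, which is what allows us to combine them.

\subsection{Models}
A \emph{model} over an open set $V\subset M$ is a real analytic space $X$, with a morphism $p:X\to V$ and a continuous section $s:V\to X$, such that:
\begin{itemize}
\item $\an_{X,s(x)}$ is a finite $\an_{M,x}$-module for all $x\in V$,
\item $p$ is a local isomorphism at $s(x)$ for all $x\in S\cap V$.
\end{itemize}
Morphisms of models commute with $p$ and $s$. Fiber products of models are models.

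For $x\in S\cap V$ we identify $\wt X_{s(x)}$ with $\wt M_x$. We say that $Y$ \emph{extends over} an open set $V'\subset V$ if some germ along $s(V')$ in $\wt X$ has stalk $Y_x$ at $s(x)$ for all $x\in S\cap V'$. Extensions pull back under morphisms of models.

\begin{lem}\label{patch}
Let $(X,p,s)$ be a model over $M$. Let $\{V_j\}$ be a locally finite family of open subsets of $M$, and let $K_j\subset V_j$ be compact. Let $q_j:X_j\to p^{-1}(V_j)$ be morphisms of models over $V_j$. Assume that $q_j$ maps an open subspace $X_j^\circ\supset s_j(V_j\setminus K_j)$ isomorphically onto $p^{-1}(V_j\setminus K_j)$. Then there is a morphism $X'\to X$ of models over $M$ that factors through $q_j$ over each $V_j$.
\end{lem}
\begin{proof}
Let $L_j\subset V_j$ be a compact neighborhood of $K_j$. Replace $X_j$ by its open subspace $X_j^\circ\cup p_j^{-1}(\Int L_j)$. Now $q_j$ is an isomorphism over $V_j\setminus L_j$, so we can glue $X_j$ to $p^{-1}(M\setminus L_j)$. The result is Hausdorff, because two points with the same image in $M$ lie in a common open Hausdorff piece. It is a model over $M$ that coincides with $X$ over $M\setminus L_j$. Let $X'$ be the fiber product of these models over $X$. Locally on $M$, only finitely many factors are non-trivial.
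\end{proof}

\subsection{Extension near a point}

\begin{prop}\label{local}
Each $a\in M$ has arbitrarily small open neighborhoods $V$ with a compact set $K\subset V$ and a model $(X,p,s)$ over $V$ such that $p$ is a local isomorphism at $s(x)$ for $x\in V\setminus K$, and $Y$ extends over a neighborhood of $a$.
\end{prop}
\begin{proof}
We divide the proof into four steps.

\smallskip
\noindent\textbf{Step 1.} \emph{Reduction to semialgebraic data.}
By Lemma~\ref{basic}(iii), near $a$ we have $Y=[T^+]$, where $\pi:W\to\Omega$ is finite, $W$ is normal, $V=\Omega\cap M$, and $\pi^{-1}(S\cap V)=T^+\sqcup T^-$ is a partition into relatively open sets. Choose a presentation of the finite algebra $(\pi_*\an_W)_a$. After shrinking $\Omega$ we may assume
$$
W=\{P_1=\cdots=P_l=0\}\subset\Omega\times\C^q,\qquad P_j\in\an(\Omega)[w_1,\ldots,w_q],
$$
where for $j\leq q$ the polynomial $P_j$ involves only $w_j$ and is monic.

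By \ref{semi}, near each point of $\pi^{-1}(a)$ the sets $T^\pm$ are described within $\pi^{-1}(S)$ by finite unions of systems of strict analytic inequalities. Over $V$, the real and imaginary parts of the $w_j$ satisfy monic equations on $W$ with coefficients in $\an(V)$. By Weierstrass division, the inequalities can be taken polynomial in these real and imaginary parts. Add inequalities for small balls around the points of $\pi^{-1}(a)$ and shrink $V$. The description then holds over all of $V$, with coefficients in $\an(V)$.

Let $\alpha:V\to\R^m$ list these coefficients, together with the real and imaginary parts of the coefficients of the $P_j$ (except the leading coefficients $1$ for $j\leq q$). Replace them by variables $u=(u_1,\ldots,u_m)$. The $P_j$ give an ideal $\gta\subset\C[u,w]$ whose quotient is finite over $\C[u]$. Let $Z\subset\R^m\times\C^q$ be its zero set, which is proper over $\R^m$. The inequalities give open semialgebraic sets $O^\pm\subset\R^m\times\C^q$.

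The semialgebraic set $S'$ of those $u$ such that each point of the fiber $Z_u$ lies in exactly one of $O^\pm$ contains $\alpha(S\cap V)$. Neither of the two sets $Z\cap O^\pm\cap(S'\times\C^q)$ meets the closure of the other, so they have disjoint open semialgebraic neighborhoods. By properness, these neighborhoods cover $Z$ over an open semialgebraic set $U\supset S'$. We obtain a continuous function
$$
\sigma:Z\cap(U\times\C^q)\to\{1,-1\}\quad\text{with}\quad\sigma(\alpha(x),w)=\pm1\ \text{ for }(x,w)\in T^\pm.
$$
If $U=\varnothing$, then $S\cap V=\varnothing$ and we take $X=V$. So assume $U\neq\varnothing$.

\smallskip
\noindent\textbf{Step 2.} \emph{An extra variable.}
Consider the connected open semialgebraic set
$$
U':=\{(u,c)\in\R^m\times\R:\ u\in U\ \text{or}\ c\neq0\}.
$$
Apply Lemma~\ref{idem} on $U'$ to the ideal generated by $\gta$ and $c$. It provides polynomials $G,G'$ in $w$, whose coefficients are complex valued Nash functions on $U'$, such that
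\begin{equation}\label{G}
G^2\equiv1+cG'\pmod{\gta},\qquad G(u,0,w)=\sigma(u,w)\ \text{ for }u\in U,\ w\in Z_u.
\end{equation}
The semialgebraic set
$$
\Gamma:=\{(u,c)\in U\times\R:\ |G(u,c,w)-\sigma(u,w)|<\tfrac13\ \text{ for all }w\in Z_u\}
$$
is open and contains $U\times\{0\}$.

Apply Lemma~\ref{algebra} to the real and imaginary parts of the coefficients of $G$ and $G'$. We get a finite $\R[u,c]$-algebra $B=\R[u,c,b]/\gtb$ of continuous functions, and $h\in B$ that is positive on $U'$ and zero elsewhere. The coefficients of $hG$ and $hG'$ lie in $B\otimes\C$. Let $D$ be the degree of a monic equation of $h$ over $\R[u,c]$.

Shrink $V$ to a coordinate ball $\{|x|<\frac12\}$ centered at $a$ such that $\alpha(V)$ lies in a compact ball $\Lambda$. Put $g:=\frac1{16}-|x|^2$. Then $|g|\leq\frac14$, $g(a)>0$ and $\{g\geq0\}$ is compact. For a large integer $\nu>D$ and a small $\veps>0$, the function $H:=\veps h^\nu$ satisfies on $\Lambda\times[0,1]$
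\begin{equation}\label{H}
H\leq\tfrac14,\qquad|\partial H/\partial c|\leq\tfrac12\ \text{ for }c>0,\qquad H\leq c/2\ \text{ outside }\Gamma.
\end{equation}
Indeed, $h^{\nu-1}\partial h/\partial c$ extends continuously by zero for large $\nu$ \cite[2.6.4]{bcr}. The last bound is \L ojasiewicz's inequality \cite[2.6.7]{bcr} on the compact set $(\Lambda\times[0,1])\setminus\Gamma$, where $c=0$ implies $h=0$.

\smallskip
\noindent\textbf{Step 3.} \emph{The model.}
For $x\in V$, the map
$$
c\longmapsto\sqrt{g(x)^2+H(\alpha(x),c)^2}-g(x)
$$
sends $[0,1]$ into itself and is $\frac12$-Lipschitz by \eqref{H}. Its fixed point $\gamma(x)$ depends continuously on $x$. If $\gamma(x)=0$, then $g(x)\geq0$ and $h(\alpha(x),0)=0$, so $\alpha(x)\notin U$. Hence $K:=\{\gamma=0\}$ is compact and disjoint from $S$.

Regard $H\in B$ as a polynomial in $(u,c,b)$, and substitute $u=\alpha(x)$. Let $X$ be the real analytic space in the variables $(x,c,b)$ defined by
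\begin{equation}\label{X}
\gtb(\alpha(x),c,b)=0,\qquad c\,(c+2g(x))=H^2.
\end{equation}
Put $p(x,c,b):=x$ and $s(x):=(x,\gamma(x),b(\alpha(x),\gamma(x)))$.

Let $x\notin K$. Then $(\alpha(x),\gamma(x))\in U'$. By Lemma~\ref{algebra}, near $s(x)$ the first equations in \eqref{X} express $b$ as an analytic function of $(x,c)$. As $H>0$ there, the last equation is $c+g-\sqrt{g^2+H^2}=0$ up to a unit. Its derivative with respect to $c$ is at least $\frac12$. Thus $p$ is a local isomorphism at $s(x)$.

Let $x\in K$, and consider the fiber of $\wt X$ over $x$ near $s(x)$. Both $c$ and $h$ vanish at $s(x)$. The monic equation of $h$ gives $|h|^D=O(|c|)$ on this fiber, so $|H|^2=O(|c|^{2\nu/D})$. On the other hand, $|c(c+2g(x))|\geq|c|^2$ for small $c$. Since $\nu>D$, this forces $c=0$, and then $b$ ranges in a finite set. So $s(x)$ is isolated in its complex fiber, and $\an_{X,s(x)}$ is finite over $\an_{M,x}$. We have shown that $X$ is a model.

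\smallskip
\noindent\textbf{Step 4.} \emph{The extension.}
Let $\Theta\subset\wt X$ be a small neighborhood of $s(a)$ on which $c+2g$ has no zero. The set $W_\Theta:=\{(y,w)\in\Theta\times\C^q:(p(y),w)\in W\}$ is finite over $\Theta$. The functions
$$
hG\qquad\text{and}\qquad\delta:=\frac{\veps^2h^{2\nu-1}}{c+2g}\cdot(hG')
$$
are holomorphic on it.

Let $x\notin K$ be close to $a$. By \eqref{X} and \eqref{G}, near the fiber of $W_\Theta$ over $s(x)$ we have $\delta=cG'$ and $G^2=1+\delta$. As $g(x)>0$, we have $0<\gamma(x)\leq H(\alpha(x),\gamma(x))$, so $(\alpha(x),\gamma(x))\in\Gamma$ by \eqref{H}. Therefore
\begin{equation}\label{near}
|G-\sigma|<\tfrac13\quad\text{and}\quad|\delta|<1\quad\text{on the fiber over }s(x).
\end{equation}
If $a\in K$, then $h(s(a))=0$ and $\delta$ vanishes over $s(a)$. Thus, whether or not $a\in K$, we may shrink $\Theta$ so that $|\delta|<1$ on $W_\Theta$.

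Using the principal square root, let $Y^*\subset\Theta$ be the image of
$$
\{hG=h\sqrt{1+\delta}\}\subset W_\Theta.
$$
It is a complex analytic set. Let $x\in S$ be close to $a$, so that $h(s(x))\neq0$. By \eqref{near}, $G=\pm\sqrt{1+\delta}$ identically near each point of $T^\pm$ over $x$. Hence the displayed set coincides with $W$ near those points of $T^+$ and is empty near those of $T^-$. This gives $Y^*_{s(x)}=[T^+]_x=Y_x$.
\end{proof}

\subsection{Proof of Theorem \ref{eq}}
By Proposition~\ref{local} and a compact exhaustion of $M$, there is a locally finite family of local models such that the open sets over which $Y$ extends cover $M$. Apply Lemma~\ref{patch} to the trivial model $M$, with $X_j^\circ=s_j(V_j\setminus K_j)$. We obtain a model $(X,p,s)$ over $M$, a locally finite open cover $\{V_i\}$ of $M$, and extensions $Y^i$ of $Y$ over the $V_i$. Choose representatives of the $Y^i$, and an open cover $\{V_i'\}$ with $\cl(V_i')\subset V_i$.

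\smallskip
\noindent\textbf{Step 1.} \emph{Comparison of the extensions.}
Let $a\in M$, and let $I(a)$ be the finite set of indices $i$ with $a\in\cl(V_i')$. In a small invariant neighborhood $\Theta$ of $s(a)$, the set
$$
A:=\bigcup_{i,i'\in I(a)}\cl(Y^i\setminus Y^{i'})
$$
is complex analytic, with finitely many equations $F_k$. It misses $s(S)$, because the stalks of the $Y^i$ agree there. The invariant function $h:=\sum_kF_k\,\overline{F_k\circ\tau}$ has no zero on $s(S)$, and the sets $Y^i$ with $i\in I(a)$ coincide outside $\{h=0\}$.

Take a small coordinate ball $D$ around $a$ such that $s(\cl(D))\subset\Theta$ and $D$ meets $V_i'$ only for $i\in I(a)$. Take $g\in\an(D)$ with $g(a)>0$ and $\{g\geq0\}$ compact. Select a family $(a_j,\Theta_j,h_j,D_j,g_j)$ of such data with $\{D_j\}$ locally finite and $\bigcup_j\{g_j>0\}=M$. After removing from $X$ the closed set $\bigcup_j(p^{-1}(\cl(D_j))\setminus\Theta_j)$, which misses $s(M)$, we may assume that $h_j$ is defined on $p^{-1}(D_j)$.

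\smallskip
\noindent\textbf{Step 2.} \emph{A hypersurface containing the discrepancies.}
The space
$$
X_j:=\{(y,r_j)\in p^{-1}(D_j)\times\R:\ r_j^2=g_j^2+h_j^2\},
$$
with the section given by the non-negative square root, is a model over $D_j$. Its open subspace $\{r_j>0,\ g_j<0\}$ is isomorphic to $p^{-1}(\{g_j<0\})$. Lemma~\ref{patch} yields a model $(X',p',s')$ over $M$, to which we pull everything back.

The function $d_j:=r_j-g_j$ vanishes at $s'(x)$ exactly when $g_j(x)\geq0$ and $h_j(s(x))=0$. These points $x$ form a compact subset of $D_j\setminus S$. So the complex zero set of $d_j$ extends by empty stalks to a germ along $s'(M)$. The locally finite union $\Delta$ of these germs is a germ along $s'(M)$ that misses $s'(S)$.

Let $x\in M$ and choose $j$ with $g_j(x)>0$. Then $r_j+g_j$ is a unit at $s'(x)$, and $d_j(r_j+g_j)=h_j^2$. Hence $\{h_j=0\}\subset\Delta$ near $s'(x)$. Consequently, the complex analytic germ $\cl(Y^i\setminus\Delta)_{s'(x)}$ is the same for all $i$ with $x\in V_i'$. These germs define an extension $Y^*$ of $Y$ over the whole of $M$.

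\smallskip
\noindent\textbf{Step 3.} \emph{The equation.}
Shrink $X'$ around $s'(M)$ so that $Y^*$ has a representative in a neighborhood of $X'$. By \ref{spaces}, $Y^*\cap X'=\{F=0\}$ for some $F\in\an(X')$. The function $f:=F\circ s'$ is continuous and has zero set $Y\cap S$ in $S$. The two conditions that define a model show that it is integral over each $\an_{M,a}$ and analytic near $S$. \qed

\subsection{Irreducibility}

\begin{cor}\label{irr}
A set $E\subset M$ is $\All$-irreducible if and only if it is $\an$-irreducible. A semianalytic set $E$ is $\Mod$-irreducible if and only if it is $\Nn$-irreducible.
\end{cor}
\begin{proof}
By \ref{spaces}, the traces of germs along $E$ are the zero sets of elements of $\an(E)$. If $E$ is semianalytic, Theorem~\ref{eq} and Lemma~\ref{basic}(ii) show that the traces of moderate germs are the zero sets of elements of $\Nn(E)$. A ring of functions on $E\neq\varnothing$ is a domain exactly when $E$ is not the union of two proper zero sets.
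\end{proof}

\section{Irreducible components of a semianalytic set}\label{s5}

\subsection{Proof of Theorem \ref{geom}}
The germ $Y$ exists by Proposition~\ref{small}. The components $T_i$ of $\wh Y$ are open by Corollary~\ref{finite}, so there are countably many. For a set of indices $I$, put $Y_I:=[\bigcup_{i\in I}T_i]$. Its branches are the branches of $Y$ that belong to these $T_i$. Hence it is of class $\KK$, and its trace is $\bigcup_{i\in I}S_i$. We write $Y_i$ for $I=\{i\}$ and $Y_{\neq i}$ for the complementary set of indices.

(i) It remains to prove local finiteness in $S$. By properness, the finitely many $T_i$ that meet the fiber over $x\in S$ cover all nearby fibers.

(ii) The germ $Y_{\neq i}$ is strictly smaller than $Y$, so it does not contain $S$. Thus $S_i\not\subset\bigcup_{j\neq i}S_j$.

Suppose $S_i\subset Z_1\cup Z_2$, where $Z_1,Z_2$ are germs of class $\KK$ along $S_i$. Intersecting with $Y_i$, we may assume $Z_l\subset Y_i$. The trace of $Y_i$ is the closed subset $S_i$ of $S$, so $Z_l$ extends by empty stalks to a germ of class $\KK$ along $S$. Now $Z_1\cup Z_2\cup Y_{\neq i}$ contains $S$, hence it contains $Y$. A branch in $T_i$ is not contained in $Y_{\neq i}$, so it is contained in, say, $Z_1$. By Lemma~\ref{clopen}(i), all branches in $T_i$ are contained in $Z_1$. Therefore $S_i\subset Z_1$, and $S_i$ is $\KK$-irreducible.

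Let $E\subset S$ be $\KK$-irreducible. Pick $x\in E$ and put $I:=\{i:x\in S_i\}$. The set $E$ is covered by the finitely many $Y_i$ with $i\in I$ and by the germ attached to the complement of $I$. The latter misses $x$, so $E\subset S_i$ for some $i\in I$.

(iii) Local finiteness in $M$ follows from Corollary~\ref{finite}. By Lemmas~\ref{basic}(iii) and \ref{clopen}(iii), each point of $M$ has an open neighborhood $V$ such that
\begin{equation}\label{shape}
S_i\cap V=\bigcup_{k=0}^nE_k,
\end{equation}
where $E_k$ is a union of connected components of $S\cap V\cap(A_k\setminus A_{k+1})$. By \ref{semi}, $S_i$ is subanalytic, and it is semianalytic if $S$ is. If $\KK=\CMod$, the sets $A_k\cap M$ are $C$-analytic and $V$ can be chosen $C$-semianalytic. So $S_i$ is $C$-semianalytic if $S$ is. \qed

\subsection{Minimal primes}

\begin{lem}\label{primes}
Let $R$ be a ring of real functions on a set $S=\bigcup_iS_i$. Assume that each point lies in finitely many $S_i$, and that no $S_i$ lies in the union of the others. Assume also that each union of sets $S_i$ is the zero set of an element of $R$, and that each ideal $\gtp_i:=\{f\in R:f|_{S_i}=0\}$ is prime. Then $S_i\mapsto\gtp_i$ is a bijection onto the set of minimal primes of $R$ that have a zero.
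\end{lem}
\begin{proof}
The zero set of $\gtp_i$ is $S_i$, so the map is injective. An equation $g_i$ of $\bigcup_{j\neq i}S_j$ satisfies $g_i\notin\gtp_i$ and $g_i\gtp_i=0$. Hence $\gtp_i$ is minimal.

Let $\gtp$ be a minimal prime with a zero $x$, and put $I:=\{i:x\in S_i\}$. An equation $g$ of $\bigcup_{i\notin I}S_i$ does not belong to $\gtp$, and $g\prod_{i\in I}\gtp_i=0$. So $\gtp$ contains some $\gtp_i$, and $\gtp=\gtp_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the family $\{S_i\}$ of Theorem~\ref{geom} for $\KK=\Mod$. By Corollary~\ref{irr} it satisfies Definition~\ref{def} for $\Nn$. A member of any other such family lies in some $S_i$, and equals it by maximality. Every $S_i$ occurs in that family, since it is not covered by the others. This proves uniqueness.

Assertion (i) follows from Theorems~\ref{geom}(i) and \ref{eq}. The ideal of $S_i$ is the kernel of $\Nn(S)\to\Nn(S_i)$, so it is prime, and (ii) follows from Lemma~\ref{primes}.

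Under the hypotheses of (iii), the smallest germs of classes $\All$ and $\Mod$ coincide by Lemma~\ref{compare}. They give the same family, and the first paragraph applies with $\an$ in place of $\Nn$. If $S$ is amenable, \eqref{shape} holds with $V=M$. The sets $S\cap(A_k\setminus A_{k+1})$ are then amenable, and so is any union of their connected components \cite[\S3.1]{f}. Hence $S_i$ is amenable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Take $\KK=\All$ in Theorem~\ref{geom}. By Corollary~\ref{irr}, the $S_i$ are the maximal $\an$-irreducible subsets of $S$. Lemma~\ref{primes} applies by \ref{spaces}. If $S$ is closed, all germs along $S$ are moderate, and Theorem~\ref{geom}(iii) gives the last assertion.

Let $\pi:W\to\Omega$ be the normalization of a representative of $Y$, and choose pairwise disjoint open sets $\Theta_i\supset T_i$ in $W$. After removing $\pi(W\setminus\bigcup_i\Theta_i)$ from $\Omega$, we have $W=\bigsqcup_i\Theta_i$. The sets $\pi(\Theta_i)$ are then complex analytic and form a locally finite family.

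Put $U:=\Omega\cap M$, and let $X_i\subset\pi(\Theta_i)$ be the smallest $C$-analytic subset of $U$ containing $S_i$. It is irreducible because $\an(S_i)$ is a domain, and $X_i\cap S=S_i$. The family $\{X_i\}$ is locally finite and irredundant. So its union is the smallest $C$-analytic subset of $U$ containing $S$, and the $X_i$ are its irreducible components.
\end{proof}

\subsection{Sharpness}
Let $E$ be a connected subset of a plane, with interior points in that plane. By the identity principle, an element of $\an(E)$ that vanishes near an interior point is zero. In particular $E$ is $\an$-irreducible.

\begin{example}[No $\an$-irreducible components]\label{ex1}
Consider the $C$-semianalytic set
$$
S:=\{y>0,\ z=0\}\cup\bigcup_{k\geq1}\{y=1/k,\ x\geq k\}\subset\R^3.
$$
Each $S_k:=S\cap\{y=1/k\}$ is semialgebraic and $\an$-irreducible. The functions $y-1/k$ and $z\sin(\pi/y)/(y-1/k)$ are analytic on $\{y>0\}$, and their product vanishes on $S$. So an $\an$-irreducible subset of $S$ that meets $S_k\cap\{z\neq0\}$ is contained in $S_k$.

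A family of $\an$-irreducible components must therefore contain all the $S_k$. These accumulate at the origin, so no such family exists in the $C$-semianalytic, semianalytic or subanalytic class.
\end{example}

\begin{example}[Components that are not $C$-semianalytic]\label{ex2}
Let $\varphi(x):=\sin(1/(x+1))$ for $x>-1$. In $\R^4$, with coordinates $(x,y,z,t)$, consider the planes $\Pi_k:=\{x=1/k,\ y=\varphi(1/k)\}$ and the closed $C$-semianalytic set
$$
S:=\{0\leq x\leq1,\ z=0\}\cup\bigcup_{k\geq1}(\Pi_k\cap\{t\geq k\}).
$$
For each $k$, some component given by Theorem~\ref{main} contains a non-empty open subset of $\Pi_k$. Being a zero set, it contains the connected set $S\cap\Pi_k$, and in particular the point $p_k:=(1/k,\varphi(1/k),0,0)$. The $p_k$ converge, so one component $S_i$ contains $S\cap\Pi_k$ for infinitely many $k$. As $z(y-\varphi(x))$ vanishes on $S$, we get $S_i\subset\{y=\varphi(x)\}$.

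Suppose that $S_i$ is $C$-semianalytic. Then $S_i\cap\{z=t=0\}$ is a $C$-semianalytic subset of $\R^2$ with empty interior. Its description near $\lim p_k$ yields a non-zero $f\in\an(\R^2)$ that vanishes at infinitely many $p_k$. Thus $f(x,\varphi(x))=0$ for all $x>-1$. On each line $\{y=y_0\}$ with $|y_0|\leq1$, the zeros of $f$ accumulate at $x=-1$. Hence $f=0$, a contradiction.
\end{example}

\appendix
\section{Some properties of Nash functions}\label{app}

Let $U\subset\R^m$ be open and semialgebraic, with coordinates $z$. A \emph{Nash function} on $U$ is an analytic semialgebraic function. These functions form a noetherian ring \cite[\S8.7]{bcr}. By Efroymson's approximation theorem \cite[8.8.4]{bcr}, given continuous semialgebraic functions $\phi$ and $\eta>0$ on $U$, there is a Nash function $\psi$ with $|\phi-\psi|<\eta$.

\begin{lem}\label{select}
An open semialgebraic set $D\subset U\times\R^l$ whose fibers over $U$ are non-empty and convex contains the graph of a Nash map $U\to\R^l$.
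\end{lem}
\begin{proof}
By cell decomposition, $U$ is a finite union of locally closed semialgebraic sets over which $D$ has continuous semialgebraic sections. By Tietze's theorem \cite[2.6.9]{bcr} and the openness of $D$, they extend to sections over open semialgebraic neighborhoods. A continuous semialgebraic partition of unity and convexity give a global section. Approximate it by a Nash map, with error smaller than the distance to the complement of $D$.
\end{proof}

The next lemma is a form of the separation property of Nash functions established in \cite{crs,cs}. We give a direct proof of the version we need.

\begin{lem}\label{idem}
Let $\gta\subset\C[z,w]$ be an ideal whose quotient is finite over $\C[z]$. Let $Z\subset U\times\C^q$ be its zero set, and let $\sigma:Z\to\{1,-1\}$ be continuous. Denote by $A$ the ring of complex valued Nash functions on $U$. There is $G\in A[w]$ with $G|_Z=\sigma$ and $G^2-1\in\gta A[w]$.
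\end{lem}
\begin{proof}
The function $\sigma$ is semialgebraic, as it is constant on the connected components of $Z$. The $A$-module $B:=A[w]/\gta A[w]$ is generated by monomials $e_1,\ldots,e_r$, with $r\geq1$. Fix $\eta>0$ with $(1+3\eta)^r<2$.

For each $z\in U$, the set of $\lambda\in\C^r$ such that $|\sum_k\lambda_ke_k-\sigma|<\eta$ on the finite fiber $Z_z$ is non-empty and convex. The condition is open in $(z,\lambda)$ because $Z$ is proper over $U$. By Lemma~\ref{select} there is $G_0\in A[w]$ with $|G_0-\sigma|<\eta$ on $Z$. Put $\beta:=G_0^2-1$, so that $|\beta|<3\eta$ on $Z$.

Consider the set
$$
L:=\Big\{a=(a_0,\ldots,a_{r-1})\in A^r:\ \beta^r=\sum_ia_i\beta^i\ \text{ in }B\Big\}.
$$
By Cayley--Hamilton it contains some $a^0$. Since $A$ is noetherian, $L=a^0+\sum_jAv_j$ for finitely many $v_j\in A^r$. We claim: \emph{for each $z\in U$ there is $a\in L$ with $\sum_i|a_i(z)|<1$.}

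Let $\gtm\subset A$ be the maximal ideal of $z$. Lift a basis of $B/\gtm B$ to $d\leq r$ generators of $B_\gtm$. Take the characteristic polynomial of a matrix of multiplication by $\beta$ on these generators, and multiply it by $t^{r-d}$. We obtain a polynomial $t^r-\sum_ia_i't^i$ over $A_\gtm$ that annihilates $\beta$ in $B_\gtm$. At $z$ its roots are zero or values of $\beta$ on $Z_z$, so
$$
\sum_i|a_i'(z)|\leq(1+3\eta)^r-1<1.
$$
Clearing denominators, we find $\theta\in A$ and $a''\in A^r$ with $\theta(z)=1$, $a''(z)=a'(z)$ and $\theta\beta^r=\sum_ia_i''\beta^i$ in $B$. Then $a''+(1-\theta)a^0\in L$ proves the claim.

Apply Lemma~\ref{select} to the coefficients of the $v_j$. It gives $a\in L$ with $\sum_i|a_i|<1$ on all of $U$. The roots of $Q(z,t):=t^r-\sum_ia_i(z)t^i$ then lie in the open unit disc.

Let $R(z,t)$ be the polynomial in $t$ of degree $<r$ that interpolates the principal branch of $(1+t)^{-1/2}$ at these roots, with multiplicities. Its coefficients are analytic in $z$ by Cauchy's formula. They are semialgebraic, because $R(z,\cdot)$ is the only polynomial of degree $<r$ that satisfies $(1+t)R^2\equiv1\pmod Q$ and has positive real part at the roots of $Q$. Thus $R\in A[t]$.

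Put $G:=G_0R(\beta)$. In $B$ we have $Q(\beta)=0$, so $G^2=(1+\beta)R(\beta)^2=1$. On $Z$ we have $G=G_0(G_0^2)^{-1/2}=\sigma$.
\end{proof}

The last lemma refines the Artin--Mazur description of Nash functions \cite[\S8.4]{bcr}.

\begin{lem}\label{algebra}
Let $U$ be non-empty and connected, and let $\psi_1,\ldots,\psi_r$ be Nash functions on $U$. There are a finite $\R[z]$-algebra $B$ of continuous semialgebraic functions on $\R^m$ that are Nash on $U$, and an element $h\in B$, such that:
\begin{itemize}
\item[(i)] $h>0$ on $U$, $h=0$ outside $U$, and each $h\psi_k$, extended by zero, lies in $B$;
\item[(ii)] if $b$ is a finite tuple of generators and $B=\R[z,b]/\gtb$, the projection to $\R^m$ of the analytic space defined by $\gtb$ is a local isomorphism at $(z,b(z))$ for all $z\in U$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma~\ref{select} there is a Nash function $\psi_0$ on $U$ with $0<\psi_0<\min\{1,\operatorname{dist}(\cdot,\R^m\setminus U)\}$. Let $A$ be the integral closure of $\R[z]$ in the field $\R(z)(\psi_0,\ldots,\psi_r)$. It is finite over $\R[z]$. Its elements are Nash functions on $U$, because the rings $\an_{\R^m,z}$ are integrally closed.

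Each $z\in U$ defines a maximal ideal $\gtm_z$ of $A$. By Zariski's theorem on analytic normality, the analytic local ring of $\operatorname{Spec}A$ at $\gtm_z$ is a domain of dimension $m$. The inclusion $A\subset\an_{\R^m,z}$ induces a retraction of this ring onto $\an_{\R^m,z}$, which is an isomorphism by dimension. In particular $A_{\gtm_z}\to\an_{\R^m,z}$ is faithfully flat, so $\psi_k\in A_{\gtm_z}$ for all $k$.

Hence the ideal $\{e\in A:e\psi_k\in A\text{ for all }k\}$ has no zero in $U$. The sum $e$ of the squares of a finite set of its generators is positive on $U$. Put $\rho:=e\psi_0\in A$. Elements of $A$ are bounded on bounded sets, so those of $\rho A$ extend continuously by zero to $\R^m$. Take $B:=\R[z]+\rho A$ and $h:=\rho e$. Then (i) is clear, and (ii) follows from $B[1/\rho]=A[1/\rho]$.
\end{proof}

\end{document}
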